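# Spin glasses in a field: droplet scaling forces a de Almeida–Thouless transition in the power-law diluted chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the power-law diluted Ising spin glass on a ring in a Gaussian random field, for every exponent $1/2<\sigma<1$ and every mean coordination number. We prove a criterion for a de Almeida–Thouless transition. If a large window of $\ell$ spins has an almost macroscopic thermal fluctuation with probability at least $\ell^{-\theta}$, where $\theta<(1-\sigma)/\sigma$, then the spin-glass susceptibility grows in proportion to the system size. Droplet theory predicts such fluctuations in weak fields with $\theta=1-\sigma$, and it also predicts that there is no transition. It is therefore inconsistent for these models, including the simulated proxies for three and four dimensions. We verify the criterion when a random nearest-neighbor term is added to the Hamiltonian. For the unmodified model, the existence of the transition remains conditional on the criterion.

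## I. Introduction

In mean-field theory an Ising spin glass has a transition in a magnetic field. The de Almeida–Thouless (AT) line [1] bounds a phase with replica symmetry breaking (RSB) [2], and the spin-glass susceptibility $\chi_{\rm SG}$ diverges on it. The droplet picture [3] predicts instead that any field destroys the spin-glass phase once interactions depend on distance.

Chains with power-law interactions [4] are the usual testing ground, most often in a diluted form with fixed mean coordination number $z$ [5]. Larson, Katzgraber, Moore and Young [6] simulated $z=6$ at $\sigma=0.896$ and $0.784$, as proxies for three and four dimensions. Their finite-size analyses did not all agree. On balance they favored the absence of an AT line, and they interpreted the data by droplet scaling with stiffness exponent $1-\sigma$.

Rigorous results have recently appeared for the chain in which all pairs are coupled. Franz [7] proved that the overlap of a window of length $\ell$ follows the global overlap, with mean square error $O(\ell^{-(1-\sigma)})$. He obtained RSB in a field for $\sigma$ up to slightly above $2/3$. Franz, Parisi and Ricci-Tersenghi [8] reached all $\sigma<1$ at low temperature. Neither paper treats the diluted model, although Ref. [8] announces one that will. The window estimate of Ref. [7] also has exactly the size that droplets would produce, so it cannot by itself exclude them.

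Here we work in the diluted model, at any $z$ and any $T>0$, and go below the droplet scale by a power of $\ell$. We show that fluctuations as rare as $\ell^{-\theta}$, for any $\theta<(1-\sigma)/\sigma$, already imply RSB. To our knowledge this is the first proof that the scenario used in Ref. [6] cannot occur in the model simulated there.

The main new step is a merging lemma. Soft regions joined by weak bonds must fluctuate together, and we count these bonds by conditioning on auxiliary replicas. The intuition goes back to stability arguments for long-range glasses [9] and to cluster merging in long-range percolation [10]. A related mechanism is the grouping of "marks" in Ref. [8]. A second step carries the fluctuation to the whole system by summing errors over scales, as in Dyson's argument [11]. It uses Guerra's interpolation [12], stochastic stability [13], and two Gaussian estimates adapted from Ref. [7].

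Section II defines the model and proves the Gaussian estimates. Section III states and proves the results, and Sec. IV says what remains open.

## II. Model, Observables & Gaussian Tools

### A. Model

Spins $S_i=\pm1$ lie on a ring of $L$ sites, with

$$
\mathcal H=-\sum_{i<j}\varepsilon_{ij}J_{ij}S_iS_j-\sum_i h_iS_i-\sum_iK_ig_iS_iS_{i+1}. \tag{1}
$$

The $J_{ij}$ and $g_i$ are standard Gaussians, and the $h_i$ are centered Gaussians of standard deviation $H$. The amplitudes $K_i\ge0$ are bounded and identically distributed. All these variables are independent. **The model of Ref. [6] is $K_i\equiv0$.** The last term is needed only in Sec. III F.

Independently, $\varepsilon_{ij}=1$ with probability $p_{ij}=1-\exp(-\mathcal A/r_{ij}^{2\sigma})$, and $\varepsilon_{ij}=0$ otherwise. Here $r_{ij}$ is the chord distance, and $\mathcal A$ is fixed by $\sum_jp_{ij}=z$. Write $|i-j|$ for the distance along the ring. For some $c>0$ and all large $L$,

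$$
c|i-j|^{-2\sigma}\le p_{ij}\le c^{-1}|i-j|^{-2\sigma},\qquad p_{ij}\le1-c. \tag{2}
$$

We call $(\varepsilon,K)$ the *graph*. For a pair $e=\{i,j\}$ we put $t_e=\beta\varepsilon_eJ_e$ and $X_e=S_iS_j$, where $\beta=1/T$.

Throughout, $1/2<\sigma<1$, $z>0$ and $T>0$ are fixed. Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on these three numbers. They do not depend on $L$, $H$ or the law of the $K_i$.

### B. Observables

Let $C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. We write $C_B$ for the restriction of this matrix to a set $B$, and $\|\cdot\|$ for the Frobenius norm. A *window* is an interval of the ring. For a window $B$ of $k$ sites, define

$$
\chi_B=\frac{\|C_B\|^2}{k},\qquad V_k=\frac{[\chi_B]_{\rm av}}{k},\qquad q_B=\frac1k\sum_{i\in B}S_i^1S_i^2. \tag{3}
$$

Thus $\chi_B$ is the zero-wave-vector susceptibility of the window in one sample, and $\chi_{\rm SG}=LV_L$. We denote by $W_k$ the variance of $q_B$ given the graph, averaged over graphs.

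At high temperature $\chi_{\rm SG}$ is bounded, by the standard bound $|C_{ij}|\le\sum_{\rm paths}\prod\tanh|\beta\times\text{coupling}|$ over self-avoiding paths [14]. Extensive $\chi_{\rm SG}$ at $H>0$ therefore means that a transition in a field has been crossed.

### C. Gaussian tools

Fix the graph in this subsection. The Gibbs exponent has the form

$$
U(S)=\sum_e\sqrt{v_e}\,w_eX_e(S)+\zeta\cdot S,
$$

where the $w_e$ are independent standard Gaussians and each $X_e$ is a spin or a product of two spins. The field $\zeta$ is set to zero after differentiation.

Give each $w_e$ a *level* $l(e)\in\{0,\dots,n-1\}$, with the physical disorder at level $0$. A *probe* is a set of additional Gaussian site fields at specified levels. Put $x_l=l/n$ and

$$
F_{n-1}=\log\sum_Se^{U(S)},\qquad F_{l-1}=\frac1{x_l}\log \mathbb E_{\text{level }l}\,e^{x_lF_l},\qquad P=\mathbb EF_0. \tag{4}
$$

Without a probe, $P$ is the ordinary $\mathbb E\log Z$. By Hölder's inequality each $F_l$ is jointly convex in $(w,\zeta)$.

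Relative to the Gaussian measure, give $(w,S)$ the probability density

$$
\exp\Big(U(S)-\frac1n\sum_{l}F_l\Big). \tag{5}
$$

For any signs $\eta$, this law is invariant under the gauge change $S\to\eta S$, $w_e\to X_e(\eta)w_e$.

Let $\mathcal F_l$ be generated by the levels up to $l$. Let $m_l$ and $C_l$ be the mean and covariance of $S$ given $\mathcal F_l$, and put $\Xi_l=\nabla_\zeta^2F_l$. Differentiating (4) gives $m_l=\nabla_\zeta F_l$, $\Xi_{n-1}=C_{n-1}$, and

$$
\Xi_{l-1}=\mathbb E[\Xi_l\mid\mathcal F_{l-1}]+x_l\,{\rm Cov}(m_l\mid\mathcal F_{l-1}).
$$

By induction,

$$
x_{l+1}C_l\preceq\Xi_l\preceq C_l. \tag{6}
$$

A *level-$l$ pair* consists of two copies of $(w,S)$ that share $\mathcal F_l$ and are otherwise conditionally independent. Its density is $e^{U(S^1)+U(S^2)}$ times the exponential of minus a positive combination of the $F_j$ of the two copies. The coefficients of this combination sum to $2$.

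Write $\langle\!\langle\cdot\rangle\!\rangle$ for the average over a uniform level $l$ and a level-$l$ pair. Gaussian integration by parts gives

$$
\frac{\partial P}{\partial v_e}=\frac{c_e}2,\qquad c_e=1-\big\langle\!\big\langle 1_{l\ge l(e)}X_e(S^1)X_e(S^2)\big\rangle\!\big\rangle\in[0,1]. \tag{7}
$$

We use the Brascamp–Lieb inequality [15]: under a density proportional to $e^{-\Phi}$ with $\nabla^2\Phi\succ0$,

$$
{\rm Var}f\le\mathbb E\,\nabla f\cdot(\nabla^2\Phi)^{-1}\nabla f .
$$

Reference [7] proves the next lemma with one tilted level, and credits the untilted case to Pei. The same argument works for any $n$.

**Lemma 1.** *$P$ is convex in the amplitudes $\sqrt{v_e}$ and concave in the variances $v_e$.*

*Proof.* Convexity follows from Hölder's inequality. For a direction $d$ in amplitude space, put $A=\sum_ed_ew_eX_e(S)$, $A_j=\mathbb E[A\mid\mathcal F_j]$ and $A_n=A$. Differentiating (4) twice gives

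$$
\partial_d^2P=\sum_{j=1}^nx_j\,\mathbb E(A_j-A_{j-1})^2=\tfrac12\langle\!\langle(A^1-A^2)^2\rangle\!\rangle .
$$

Condition a level-$l$ pair on $S^1,S^2$. The Gaussian variables then have a density $e^{-\Phi}$ with $\nabla^2\Phi\succeq I$.

Gauge by $\eta=S^1S^2$ and exchange the unshared variables of the two copies. This preserves the conditional density and exchanges $A^1$ with $A^2$. Hence $A^1-A^2$ has conditional mean zero. Its squared gradient is

$$
2\sum_ed_e^2\big(1-1_{l\ge l(e)}X_e(S^1)X_e(S^2)\big),
$$

so Brascamp–Lieb gives $\partial_d^2P\le\sum_ed_e^2c_e$.

By (7), the amplitude Hessian has entries $c_e\delta_{ef}+4\sqrt{v_ev_f}\,\partial_{v_e}\partial_{v_f}P$. The variance Hessian is therefore negative semidefinite. Zero variances follow by continuity. ∎

For a window $B$ of $k$ sites, restrict all vectors and matrices to $B$. The *overlap path* is

$$
Q(x)=\mathbb E|m_l|^2/k\qquad\text{for }x\in[x_l,x_{l+1}).
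$$

It is nondecreasing, takes values in $[0,1]$, and equals the mean of $q_B$ for a level-$l$ pair. The *standard $n$-level probe on $\Lambda$* puts variance $1/|\Lambda|$ on each site of $\Lambda$ at each level $1,\dots,n-1$.

The next lemma is a version of the conditional variance estimates in Refs. [7,16]. We write $\|\cdot\|_2$ for the norm of $L^2[0,1]$.

**Lemma 2.** *(a) Without a probe, $V_k\le W_k\lesssim V_k^{1/2}$.*

*(b) For the standard $n$-level probe on $\Lambda\supseteq B$ with $|\Lambda|\le2k$,*

$$
0\le\langle\!\langle q_B^2\rangle\!\rangle-\|Q\|_2^2\lesssim n^{-1/3}.
$$

*Proof.* Put $e_l=|S-m_l|^2/k$. Given $\mathcal F_l$, consider $q_B-|m_l|^2/k$ and $e_l-1+|m_l|^2/k$. Their second moments are

$$
\frac{\|C_l\|^2+2m_l\cdot C_lm_l}{k^2}\qquad\text{and}\qquad\frac{4m_l\cdot C_lm_l}{k^2}.
$$

Since $\|C_l\|\le k$, a level-$l$ pair satisfies

$$
{\rm Var}\,q_B\lesssim\mathbb E\|C_l\|/k+{\rm Var}\,e_l. \tag{8}
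$$

Let $\bar e$ be the average of $e_j$ over a band $I$ of $d$ consecutive levels. By gauge invariance, its law given $S$ does not depend on $S$. Given $S$, the density (5) has $\nabla^2\Phi=\mathbb 1+n^{-1}\sum_j\nabla_w^2F_j$. Moreover,

$$
\nabla_we_j=-\frac2k(\nabla_w\nabla_\zeta F_j)(S-m_j).
$$

Joint convexity of $F_j$ gives, for every vector $a$,

$$
\frac2d\,a\cdot\nabla_we_j-\frac1n\,a\cdot\nabla_w^2F_j\,a\le\frac{4n}{d^2k^2}(S-m_j)\cdot\Xi_j(S-m_j).
$$

Sum over $j\in I$ and maximize over $a$. Brascamp–Lieb then yields

$$
{\rm Var}\,\bar e\le\frac{4n}{d^2k^2}\sum_{j\in I}\mathbb E\,{\rm tr}(\Xi_jC_j). \tag{9}
$$

With $n=d=1$, (8) and (9) give the upper bound in (a). The lower bound holds because the thermal variance of $q_B$ is at least $\|C_B\|^2/k^2$.

For (b), put $\Delta_l=\mathbb E|m_{l+1}-m_l|^2/k$, so that $\sum_l\Delta_l\le1$. Let $Y$ be the level-$(l+1)$ Gaussians on $B$. Given $\mathcal F_l$, shifting $Y$ in (4) shows that

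$$
{\rm Cov}(m_{l+1},Y)=|\Lambda|^{-1/2}\,\Xi_l,\qquad{\rm Cov}(Y)=\mathbb 1+x_{l+1}|\Lambda|^{-1}\Xi_l\preceq2\cdot\mathbb 1 .
$$

Projecting $m_{l+1}$ onto linear functions of $Y$ gives

$$
\mathbb E\|\Xi_l\|^2\le4k^2\Delta_l. \tag{10}
$$

Take bands of length $d=\lceil n^{2/3}\rceil$. Discard the first band, the top level and any incomplete band. These make up a fraction $O(n^{-1/3})$ of the levels.

On the remaining levels, (6) and (10) give $\mathbb E\|C_l\|/k\le2\Delta_l^{1/2}/x_{l+1}$. By Cauchy–Schwarz, the average of this over levels is $O(d^{-1/2})$.

Since $x_{j+1}\ge n^{-1/3}$ on these levels, (6), (9) and (10) give ${\rm Var}\,\bar e\le16\sum_{j\in I}\Delta_j$. Also $|e_l-e_j|\le4|m_l-m_j|/\sqrt k$. Hence ${\rm Var}\,e_l\lesssim\sum_{j\in I}\Delta_j$ for $l\in I$, and the average of this over levels is $O(d/n)$. Now use (8). ∎

## III. Results

### A. The criterion

**Theorem 1.** *Let $0<\theta<(1-\sigma)/\sigma$. There are constants $\delta>0$, $\ell_0$ and $D$, depending only on $\sigma,z,T,\theta$, with the following property. Let $\ell\ge\ell_0$, $H\ge1/\ell$ and $L\ge\ell^{D}$. If a window $B$ of $\ell$ sites satisfies*

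$$
\Pr\big(\chi_B\ge\ell^{1-\delta}\big)\ge\ell^{-\theta}, \tag{11}
$$

*then $\chi_{\rm SG}\ge\ell^{-9}L$.*

One value of $\ell$ suffices. The threshold $\ell_0$ does not depend on the field, so the theorem applies on lengths below the Imry–Ma length.

### B. Merging soft windows

Call a window *$(m,\kappa)$-soft* if it contains a set $E$ of $m$ sites with $\|C_E\|\ge\kappa m$.

**Lemma 3.** *There are constants $C_0,c_0>0$ such that the following holds for all large $k=Nr\le L$. Divide a window $\Lambda$ of $k$ sites into $N$ tiles of $r$ sites, and let $Z$ count the $(m,\kappa)$-soft tiles. Suppose that $0<\kappa\le1$ and*

$$
M\ge C_0\kappa^{-4},\qquad m^2\ge C_0\kappa^{-4}k^{2\sigma}\log k. \tag{12}
$$

*Then, with $\kappa'=c_0\kappa^8/\log k$,*

$$
\Pr\big(\Lambda\text{ is }(Mm,\kappa')\text{-soft}\big)\ge\tfrac12\Pr(Z\ge M)-k^{-10}.
$$

*Proof.*

*Step 1: choose the sets from replicas.* Draw $n_0=O(\kappa^{-2}\log k)$ independent pairs of replicas $(S^a,\tilde S^a)$ and form

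$$
\hat C=\frac1{2n_0}\sum_a(S^a-\tilde S^a)(S^a-\tilde S^a)^{\mathsf T}.
$$

Call the outcome *regular* if every entry of $\hat C_\Lambda-C_\Lambda$ is at most $\kappa/4$ in absolute value, and $\Lambda$ contains at most $C_1k$ nonzero $t_e$. By the Hoeffding and Chernoff bounds, suitable choices of $n_0$ and $C_1$ make regularity fail with probability at most $k^{-11}$.

Let $\mathcal R$ be the event that at least $M$ tiles contain an $m$-set $E$ with $\|\hat C_E\|\ge3\kappa m/4$. Then $\Pr(\mathcal R)\ge\Pr(Z\ge M)-k^{-11}$.

On $\mathcal R$, choose such sets $E_1,\dots,E_M$ in distinct tiles by a fixed rule. **They depend only on the replicas.** Let $E$ be their union, and write $C_{ab}$ for the block $E_a\times E_b$ of $C$. For a regular outcome, $\|C_{aa}\|\ge\kappa m/2$.

Let $G$ be the event that $\mathcal R$ holds, the outcome is regular, and $\|C_E\|\le\kappa'Mm$. It suffices to show that $\Pr(G)\le\frac12\Pr(\mathcal R)$.

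*Step 2: an inserted bond correlates two sets.* Put $\delta_x=S_x-\langle S_x\rangle$. The derivative of $C_{xy}$ with respect to $t_{ij}$ is

$$
\Gamma^{ij}_{xy}=\langle\delta_x\delta_yS_iS_j\rangle-C_{xy}\langle S_iS_j\rangle .
$$

The second derivative is a fourth cumulant, so it is bounded by an absolute constant.

Define $Y_a=\sum_{x,i\in E_a}\delta_xC_{xi}S_i$. Then $\langle Y_a\rangle=\|C_{aa}\|^2$ and $|Y_a|\le2m^2$. For $a\ne b$,

$$
m\!\!\sum_{i\in E_a,\,j\in E_b}\!\!\|\Gamma^{ij}_{ab}\|\ \ge\!\!\sum_{\substack{x,i\in E_a\\y,j\in E_b}}\!\!\Gamma^{ij}_{xy}C_{xi}C_{yj}\ \ge\ \langle Y_aY_b\rangle-m^3\|C_{ab}\| .
$$

Sum over ordered pairs $a\neq b$. We have

$$
\sum_{a\ne b}\langle Y_aY_b\rangle\ge\Big(\sum_a\langle Y_a\rangle\Big)^2-4Mm^4,\qquad\sum_{a\ne b}\|C_{ab}\|\le M\|C_E\| .
$$

On $G$ this gives

$$
\sum_{a\ne b}\sum_{i,j}\|\Gamma^{ij}_{ab}\|\ge M^2m^3\Big(\frac{\kappa^4}{16}-\frac4M-\kappa'\Big).
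$$

Pairs with $t_{ij}\neq0$ contribute only $O(km)$. By (12), for large $C_0$ and small $c_0$, the empty pairs alone contribute at least $M^2m^3\kappa^4/64$.

Set $\tau=c_1\kappa^4/\log k$, with $c_1$ small enough that in particular $n_0\tau\le1$. Let $C^{e,t}$ be the covariance after an empty pair $e$ is given a coupling $t\in[\tau,2\tau]$. Taylor's formula gives

$$
\|C^{e,t}_{ab}\|\ge t\|\Gamma^e_{ab}\|-O(t^2m)-\|C_{ab}\| .
$$

Choose $c_1$ small, and then $c_0$ much smaller than $c_1$. On $G$,

$$
\sum_{a\ne b}\ \sum_{\substack{e\in E_a\times E_b\\t_e=0}}\|C^{e,t}_{ab}\|\ge\frac{\tau\kappa^4M^2m^3}{128}. \tag{13}
$$

The insertion multiplies the Gibbs probabilities by at most $e^{4\tau}$. Hence $C^{e,t}\preceq e^{4\tau}C$, and $\|C^{e,t}_E\|\le2\kappa'Mm$.

*Step 3: count the insertions.* By (2), every $t_e$ in $\Lambda$ has density $\gtrsim k^{-2\sigma}$ on $[\tau,2\tau]$. We may therefore attach independent labels so that each pair is *labeled* with probability $\lambda=c_2\tau k^{-2\sigma}$, and a labeled coupling is uniform on $[\tau,2\tau]$. By (12), we may assume $\lambda m^2\ge1$.

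Changing $t_e$ from $0$ to $t\le2\tau$ changes the probability of the $2n_0$ replicas by a factor between $e^{-8}$ and $e^8$. Conditional on the replicas and on all other disorder,

$$
\frac{\Pr(e\text{ labeled},\ t_e\in dt)}{\Pr(t_e=0)}\asymp\lambda\,\frac{dt}\tau . \tag{14}
$$

Let $N_{ab}$ count the labeled pairs between $E_a$ and $E_b$. The upper bound in (14) gives

$$
\mathbb E[N_{ab}^2\mid\text{replicas}]\lesssim(\lambda m^2)^2 .
$$

Multiply (13) by $\lambda1_G$ and average over $t$, the disorder and the replicas. Use the lower bound in (14) to pass to the sample that contains the inserted bond. The replicas, and hence the sets $E_a$, are unchanged. We obtain

$$
\begin{aligned}
\lambda\tau\kappa^4M^2m^3\Pr(G)
&\lesssim\mathbb E\Big[1_{\mathcal R}\,1_{\|C_E\|\le2\kappa'Mm}\sum_{a\ne b}N_{ab}\|C_{ab}\|\Big]\\
&\lesssim\kappa'Mm\cdot M\lambda m^2\,\Pr(\mathcal R),
\end{aligned}
$$

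where the last line uses Cauchy–Schwarz. Thus $\Pr(G)\lesssim(c_0/c_1)\Pr(\mathcal R)$. Taking $c_0$ small finishes the proof. ∎

### C. From a window to the whole ring

**Proposition 4.** *Put $\alpha=(1-\sigma)/33$. For all large $k\le L$ and all $H\ge k^{-1/4}$,*

$$
V_k\lesssim V_L^{1/4}+k^{-\alpha}.
$$

We prove this by showing that the graph-averaged overlap path changes little when the window is doubled.

Let $B$ have $k$ sites. Let $\nu=\nu_k$ be the largest power of two not exceeding $k^{(2-2\sigma)/11}$, and put $s=\nu^2$. For a probe $\mathfrak p$, let $P(\mathfrak p,s)$ be the value of (4) when each pair in $B$ receives an extra level-$0$ variance $s/k^2$. Brackets $[\cdot]$ now denote the average over graphs, and

$$
u(\mathfrak p)=[\langle\!\langle q_B^2\rangle\!\rangle]
$$

is evaluated without the extra variance.

**Lemma 5.** *For every probe that does not depend on the graph,*

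$$
[P(\mathfrak p,s)-P(\mathfrak p,0)]=\frac s4\big(1-u(\mathfrak p)\big)+O(s/\nu). \tag{15}
$$

*Proof.* By (7), the derivative at $s=0$ is $(1-u(\mathfrak p))/4$. Concavity gives the upper bound.

For the lower bound, put $\tau=1/\nu$ and $\lambda=s/(k\tau)^2$. Add to each $t_e$ in $B$, independently with probability $\vartheta\lambda$, a centered Gaussian of variance $\tau^2$. At $\vartheta=1$ the mean added variance is $s/k^2$. By concavity and Jensen's inequality, the resulting mean value of $P$ is at most $[P(\mathfrak p,s)]$.

Changing one coupling by $y$ changes each $F_l$ by at most $|y|$. It therefore changes the density of a pair by a factor within $e^{\pm4|y|}$. So $c_e$ varies by $O(\tau)$ as the added variance ranges over $[0,\tau^2]$. The derivative of the mean of $P$ in $\vartheta$ is then

$$
\frac s4(1-u_\vartheta)+O(s\tau),
$$

where $u_\vartheta$ is computed with the modified couplings.

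The original law of $t_e$ contains a Gaussian of variance $\beta^2$ with weight $p_e$. The $\chi^2$-divergence of the modified law from it is therefore $O(\lambda^2/(p_e\tau))$. By (2), the sum over pairs is

$$
O(k^{2+2\sigma}\lambda^2/\tau)=O(\nu^9k^{2\sigma-2})=O(\nu^{-2}).
$$

The two product laws are thus $O(1/\nu)$ apart in total variation, and $u_\vartheta=u(\mathfrak p)+O(1/\nu)$. Integrate over $\vartheta$. ∎

*Proof of Proposition 4.* Let $\Lambda\supseteq B$ be a window with $k\le|\Lambda|\le2k$. Let $\mathfrak p_1$ be the standard $\nu_k$-level probe on $B$, and $\mathfrak p_2$ the standard $\nu_{|\Lambda|}$-level probe on $\Lambda$. Place both on the finer grid of levels, giving zero variance to the unused levels. Let $Q_1,Q_2$ be the resulting overlap paths of $B$.

Each probe has total variance at most $2\nu$. By (7), adding it raises $P$ by an amount between $0$ and $\nu$. Comparing (15) with and without the probe, and using Lemma 2(b), gives

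$$
\big[\|Q_a\|_2^2\big]=u(0)+O(\nu^{-1/3}),\qquad a=1,2. \tag{16}
$$

*Step 1: the two paths agree.* Fix the graph. For a nonnegative nondecreasing path $\gamma=(\gamma_l)$, let $s\gamma$ denote the probe with variance $s(\gamma_l-\gamma_{l-1})/k$ on each site of $B$ at level $l$. Here $\gamma_{-1}=0$.

Following Guerra [12], differentiate $P((1-\vartheta)s\gamma,\vartheta s)$ in $\vartheta$. By (7), the derivative is

$$
\frac s4\Big(1-2\gamma_{n-1}+\|\gamma\|_2^2-\langle\!\langle(q_B-\gamma_l)^2\rangle\!\rangle\Big).
$$

Hence

$$
P(0,s)\le P(s\gamma,0)+\frac s4\big(1-2\gamma_{n-1}+\|\gamma\|_2^2\big).
$$

By Lemma 1, $P$ lies below its tangent plane at $\mathfrak p_a$. All its variance derivatives are nonnegative, so

$$
P(s\gamma,0)\le P(0,0)+\nu+\frac s2\Big(\gamma_{n-1}-\int_0^1\gamma\,Q_a\,dx\Big).
$$

Add the two inequalities, average over $a$, and choose $\gamma=(Q_1+Q_2)/2$. This gives

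$$
P(0,s)-P(0,0)\le\nu+\frac s4\Big(1-\Big\|\frac{Q_1+Q_2}2\Big\|_2^2\Big).
$$

Now average over graphs and use (15). We find $[\|(Q_1+Q_2)/2\|_2^2]\le u(0)+O(1/\nu)$. With (16), the parallelogram identity yields

$$
\big[\|Q_1-Q_2\|_2^2\big]\lesssim\nu^{-1/3}. \tag{17}
$$

Write $\bar Q_k=[Q_1]$. Suppose that $|\Lambda|=2k$ or that $\Lambda$ is the whole ring. The path of $\Lambda$ is then the average of the paths of its two halves, or of all translates of $B$, respectively. Translation invariance and (17) give

$$
\|\bar Q_{|\Lambda|}-\bar Q_k\|_2\lesssim\nu^{-1/6}\lesssim k^{-\alpha}.
$$

Summing over successive doublings, with a last step to $L$, we obtain

$$
\|\bar Q_L-\bar Q_k\|_2\lesssim k^{-\alpha}. \tag{18}
$$

*Step 2: the path measures the physical overlap variance.* Let $\psi(y)$ be $P$ with an extra level-$0$ field of variance $y/k$ on each site of $B$. Then $\psi'(0)=(1-\int Q)/2$.

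By Lemma 1, $\psi$ is concave in $y$ and convex in $(\beta^2H^2k+y)^{1/2}$. Therefore

$$
0\le\psi'(0)-\frac{\psi(s)-\psi(0)}s\le\frac s{8\beta^2H^2k}\lesssim\frac1\nu ,
$$

where we used $H^2k\ge k^{1/2}\ge\nu^3$. The probe changes the secant by at most $\nu/s=1/\nu$. So for every graph, $\int Q_1$ is within $O(1/\nu)$ of the physical mean of $q_B$.

Combining this with (16), and writing ${\rm Var}_x$ for the variance under uniform $x\in[0,1]$,

$$
[{\rm Var}_xQ_1]=W_k+O(\nu^{-1/3}). \tag{19}
$$

The same holds with $k$ replaced by $L$.

*Step 3: conclusion.* For a nondecreasing path with values in $[0,1]$, define

$$
\mathcal D(Q)=\iint|Q(x)-Q(x')|\,dx\,dx'=\int(4x-2)Q(x)\,dx .
$$

This functional is linear and bounded on $L^2$, and

$$
2{\rm Var}_xQ\le\mathcal D(Q)\le(2{\rm Var}_xQ)^{1/2}.
$$

By (18) and (19),

$$
2W_k\le\mathcal D(\bar Q_k)+O(k^{-\alpha})\le\mathcal D(\bar Q_L)+O(k^{-\alpha})\le(2W_L)^{1/2}+O(k^{-\alpha}).
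$$

Lemma 2(a) completes the proof. ∎

### D. Proof of Theorem 1

Put $\eta=\frac14(1/\sigma-1-\theta)>0$. Choose an integer $j_0$ with $(1+\eta)^{j_0}\ge4/\alpha$. Set

$$
\delta=9^{-j_0}\eta/5,\qquad D=2^{j_0},\qquad\kappa_j=\ell^{-9^j\delta/2}.
$$

Then $\kappa_j\ge\ell^{-\eta/10}$ for $j\le j_0$. All the inequalities below hold once $\ell$ is large.

We construct lengths $r_j$ and masses $m_j$, starting from $r_0=m_0=\ell$. Let $\rho_j$ be the probability that a window of $r_j$ sites is $(m_j,\kappa_j)$-soft, and put $f_j=\rho_jm_j/r_j$. We show by induction that

$$
\ell^{(1+\eta)^j}\le m_j\le r_j\le\ell^{2^j},\qquad f_j\ge\frac{\ell^{-\theta}}{(10D\log\ell)^j}\ge\ell^{-\theta-\eta}. \tag{20}
$$

For $j=0$ this is (11).

Assume (20) at some $j<j_0$, and drop the index. Take

$$
N=\lfloor m^{1/\sigma-\eta}/r\rfloor,\qquad k=Nr\le m^2 .
$$

Since $m\ge\ell$,

$$
\rho\,\frac{m^{1/\sigma-\eta}}r=f\,m^{\theta+3\eta}\ge m^{2\eta}.
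$$

Hence $N\rho\ge m^{2\eta}/2$.

The number $Z$ of soft tiles satisfies $\sum_{M\ge1}\Pr(Z\ge M)=N\rho$. The terms with $M<N\rho/2$ contribute at most half of this sum. So there is an $M\in[N\rho/2,N]$ with

$$
M\Pr(Z\ge M)\ge\frac{N\rho}{2(1+\log N)} .
$$

No independence between tiles is needed here.

Both conditions in (12) hold, because $M\ge m^{2\eta}/4$, $m^2/k^{2\sigma}\ge m^\eta$ and $\kappa^{-4}\le\ell^{2\eta/5}$. Also $c_0\kappa_j^8/\log k\ge\kappa_{j+1}$. Put $r_{j+1}=k$ and $m_{j+1}=Mm\ge m^{1+\eta}$. Lemma 3 gives

$$
f_{j+1}\ge\frac{f_j}{4(1+\log k)}-k^{-10}\ge\frac{f_j}{10D\log\ell}.
$$

This proves (20) at $j+1$.

At the last step put $k=r_{j_0}$, and again drop the index. Since $\theta+4\eta<1$,

$$
V_k\ge\rho\,(\kappa m/k)^2\ge\kappa^2f^2\ge\ell^{-2\theta-3\eta}\ge\ell^{-2}.
$$

Meanwhile $k^{-\alpha}\le\ell^{-4}$ and $H\ge1/\ell\ge k^{-1/4}$. Proposition 4 gives $V_L\gtrsim\ell^{-8}$, and hence $V_L\ge\ell^{-9}$. ∎

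### E. $\sigma=0.784$ and $\sigma=0.896$ (four and three space dimensions)

In droplet theory an excitation of size $\ell$ costs a free energy of order $\ell^{1-\sigma}$. It is thermally active with probability of order $\ell^{-(1-\sigma)}$. This is expected to hold up to the length $\xi_D\sim H^{-2/(2\sigma-1)}$, the droplet size used in Ref. [6]. An active droplet gives connected correlations of order one to a finite fraction of the pairs in its window.

The theory thus makes two predictions below the zero-field critical temperature.

- **(D1)** For every $H>0$, $\chi_{\rm SG}/L\to0$.
- **(D2)** For some $c>0$ and arbitrarily large $\ell$, at $H=c\,\ell^{1/2-\sigma}$, a window of $\ell$ sites satisfies $\liminf_L\Pr(\chi_B\ge c\ell)\ge c\,\ell^{-(1-\sigma)}$.

**Corollary 2.** *Consider the model of Ref. [6], with any $z>0$, $1/2<\sigma<1$ and $T>0$.*

*(a) (D1) and (D2) cannot both hold. If (D2) holds, then $\liminf_L\chi_{\rm SG}/L>0$ at some nonzero fields.*

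*(b) Suppose $\liminf_L\chi_{\rm SG}/L=0$ at a field $H>0$. Then for every $\theta\in(0,(1-\sigma)/\sigma)$, with $\delta$ and $\ell_0$ as in Theorem 1, every $\ell\ge\max(\ell_0,1/H)$ satisfies*

$$
\liminf_L\Pr(\chi_B\ge\ell^{1-\delta})\le\ell^{-\theta}.
$$

*Proof.* Part (b) is the contrapositive of Theorem 1. For (a), choose $\theta$ strictly between $1-\sigma$ and $(1-\sigma)/\sigma$. For large $\ell$, (D2) implies both (11) and $H\ge1/\ell$. ∎

The two exponents for the simulated models are as follows.

| $\sigma$ | Droplet exponent $1-\sigma$ | Smallest exponent compatible with no RSB, $(1-\sigma)/\sigma$ |
|---|---|---|
| $0.784$ | $0.216$ | $0.2755$ |
| $0.896$ | $0.104$ | $0.1161$ |

The droplet interpretation in Ref. [6] is therefore excluded in both cases.

### F. A case in which the criterion can be verified

The probability in (D2) follows from rigidity alone. A nearest-neighbor term can supply that rigidity without changing any long-range bond.

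**Corollary 3.** *Fix $z>0$, $1/2<\sigma<1$ and $T>0$. For every large $\ell$ there is a finite $K$ with the following property. If $K_i=K$ with probability $1-1/\ell$ and $K_i=0$ otherwise, then for all large $L$,*

$$
\chi_{\rm SG}\ge\ell^{-9}L\qquad\text{whenever }\ \ell^{-1}\le H\le\ell^{1/2-\sigma}.
$$

*Proof.* With probability bounded below, a window of $\ell$ sites contains a segment $E$ with $|E|\ge\ell/2$ on which all $K_i$ equal $K$, and at both ends of which $K_i=0$.

Let $\pm\varsigma$ be the two configurations of $E$ that satisfy its chain bonds. The sum of the absolute values of all other couplings and fields touching $E$ has mean bounded uniformly in $L$. As $K\to\infty$, the Gibbs weight of $S_E\notin\{\pm\varsigma\}$ therefore tends to zero in probability, uniformly in $L$.

Let $\phi$ be the logarithm of the ratio of the weights of $S_E=\varsigma$ and $S_E=-\varsigma$. It does not depend on $K$. It is an odd function of the Gaussians in the fields on $E$ and in the $N_\partial$ bonds leaving $E$. Its Lipschitz constant in these variables is at most $2\beta(N_\partial+H^2\ell)^{1/2}$.

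By (2) and Markov's inequality, this constant is $O(\ell^{1-\sigma})$ with conditional probability at least $1/2$. Since $\phi$ has median zero, Gaussian isoperimetry gives

$$
\Pr(|\phi|\le1)\gtrsim\ell^{-(1-\sigma)} .
$$

On this event, $C_E$ approaches ${\rm sech}^2(\phi/2)\,\varsigma\varsigma^{\mathsf T}$ as $K\to\infty$, so $\chi_B\gtrsim\ell$. Taking $K$ large proves (11) for any fixed $\theta>1-\sigma$. The constants of Theorem 1 do not depend on $K$, so the theorem applies. ∎

## IV. Conclusions

In the power-law diluted chain, at any coordination number, droplet scaling below the Imry–Ma length implies RSB beyond it. Soft regions of size $\ell$ interact through weak bonds out to distances $\ell^{1/\sigma}$. If their probability is well above $\ell^{1-1/\sigma}$, many of them lie within this range. They then merge, and the fluctuation reaches the whole system.

This bears on the question raised in Ref. [6] of whether zero-wave-vector data should be kept in a finite-size analysis. Condition (11) concerns the upper tail of the zero-wave-vector susceptibility of a window. The rare samples in that tail are enough to certify the ordered phase.

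We have not proved that the unmodified $z=6$ model has an AT line. That would follow from (11) at one large scale, which we have verified only with the term of Sec. III F. The alternative left open is a low-temperature phase in which macroscopic fluctuations are rarer, by a power of $\ell$, than droplet theory predicts. Our constants are also far too large to say anything about $H=0.1$ at the simulated sizes. Finally, the proofs use long bonds at every scale, so they do not apply to nearest-neighbor models in three or four dimensions.
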